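\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,slashed}
\numberwithin{equation}{section}
\def\eslt{\slashed{E}_T}
\def\tw{\widetilde W}
\def\tz{\widetilde Z}
\def\cM{{\cal M}}
\def\cB{{\cal B}}
\def\cP{{\cal P}}
\def\cL{{\cal L}}
\def\re{\mathop{\rm Re}}

\begin{document}

\title{TRILEPTON SIGNAL FOR SUPERSYMMETRY:\\
REDUCING THE $W\gamma^*$ BACKGROUND WITH PHOTON POLARIZATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At low dilepton mass, the trilepton signal from $\tw_1\tz_2$ production
competes with a large $W\gamma^*$ background, which searches either veto or
count in mass bins. We show that this background can be reduced further by
using the orientation $\psi$ of the collimated lepton pair in the
$\eta$--$\phi$ plane. We ({\it i})~obtain the linear polarization of the
photon in closed form, including radiation in both $W$ production and decay,
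({\it ii})~bound it from below without using any parton distribution set, and
({\it iii})~show that the signal from a strongly compressed spectrum is
uniform in $\psi$ for any decay matrix element. For soft leptons in the
back-to-back configuration occupied by this signal, and for boost invariant
cuts, the polarization is at least $4/5$ ($3/5$) whenever the $p_T$ of the
pair is at most equal to (twice) that of the third lepton. For pairs that
share their momentum equally, weighting in $\psi$ then divides the luminosity
needed against this background by at least $5/3$ ($5/4$). This gain comes on
top of any selection that ignores $\psi$. The results are analytic, and hold
at lowest order and for small opening angle of the pair. We do not derive new
mass contours.
\end{abstract}

\maketitle

\section{Introduction}

The production of a chargino and a neutralino, followed by
$\tw_1\to\ell\nu\tz_1$ and $\tz_2\to\ell\bar\ell\tz_1$, is a standard way to
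look for supersymmetry at hadron colliders. Baer, Drees, Paige, Quintana and
Tata \cite{bdpqt} showed that the main background to this trilepton signal
comes from $W^*Z^*$ and $W^*\gamma^*$ production. With their soft cuts SC1, it
makes up 36.6~fb of a total of 37.2~fb at the Tevatron. They controlled it with
a transverse mass veto and by requiring the dilepton mass to exceed 12 or
20~GeV. Barger and Kao \cite{bk} and Matchev and Pierce \cite{mp} reached
similar conclusions. The dilepton mass cut removes the entire signal when the
gap $m_{\tz_2}-m_{\tz_1}$ lies below it.

Such compressed spectra are now a principal target of the LHC. ATLAS excludes
winos up to 640~GeV when they decay through real $W$ and $Z$ bosons, but only
up to 300~GeV when the bosons are virtual \cite{atlas}. ATLAS and CMS
\cite{cms} accept dilepton masses down to 1~GeV, and a more recent CMS search
reaches gaps of 0.6~GeV \cite{cmsnew}. The selections of
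Refs.~\cite{bdpqt,atlas,cms} are built from transverse momenta, rapidities,
invariant and transverse masses, and separations $\Delta R$. For a collimated
pair, none of these depends on the angle
\begin{equation}
\psi=\arctan(\Delta\phi/\Delta\eta)\pmod\pi ,
\label{psi}
\end{equation}
where $\Delta\phi$ and $\Delta\eta$ are the separations of its two leptons.

It has long been known that the plane of an internally converted pair analyzes
the linear polarization of the photon \cite{kw}. The amplitudes for $W\gamma$
production and radiative $W$ decay are also known \cite{msa,bkl,chh,dks}, as
are the analogous azimuthal correlations in soft and collinear QCD branchings
\cite{collins,karlberg,hamilton}. Angular cuts have been proposed against the
$\tau\bar\tau j$ background to the higgsino signal \cite{bbst}. We know of no
use of $\psi$ against $W\gamma^*$ events. It is not obvious that it should
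help. The polarization depends on the neutrino rapidity, on which beam supplied
the quark, and on whether the photon was emitted before or after the $W$
resonance. None of these is observed, and the sum over them could erase the
effect.

Our main result is that a large polarization survives this sum in the
configuration where a compressed signal lies. The background then prefers pairs
separated in azimuth to pairs separated in rapidity, while the signal has no
preference. The bounds on the summed polarization, and the gain in sensitivity
that follows from them, are the new results of this paper. As in the background
calculation of Ref.~\cite{bdpqt}, we work at lowest order. Every number that we
derive follows from the formulae below, without simulation.

In Section II we calculate and bound the polarization of the background.
Section III treats the signal. In Section IV we evaluate the polarization for
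five sets of lepton momenta. The gain in sensitivity is derived in Section V,
and Section VI gives a summary and the limitations of the analysis.

\section{Background and selection variables}

\subsection{Orientation of the pair}

Consider
$q(p_1)\,\bar q'(p_2)\to f(p_3)\,\bar f'(p_4)+\ell'\bar\ell'(k)$
with massless fermions. Here $(3,4)=(\nu,\ell^+)$ for a $W^+$ and
$(\ell^-,\bar\nu)$ for a $W^-$. We call $\ell$ the third lepton. The pair has
mass $m$ and transverse momentum $k_T$, which its leptons share in fractions
$z$ and $1-z$. We take the limit in which its opening angle is small, both
compared with unity and compared with its distance from the other fermions.
In this limit its separation is $\Delta R=m/(k_T\sqrt{z(1-z)})$, and the other
variables listed in Section I are also independent of $\psi$. We call a
selection built from such variables {\it blind}.

By a boost along the beam and a rotation about it, we take $k=k_T(1,1,0,0)$.
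Of the ten diagrams shown in Ref.~\cite{bdpqt}, four have a photon pole at
$m=0$. These dominate in our limit, also over the exchange diagrams present for
identical leptons. Let $\cM_z$ and $\cM_y$ be the amplitudes to emit a real
photon polarized along $\hat z$ and $\hat y$, which are the directions of
increasing $\eta$ and $\phi$. Define
\begin{equation}
\cM_\pm=\cM_z\pm i\cM_y,\qquad
\xi=\frac{2\cM_+\cM_-^*}{|\cM_+|^2+|\cM_-|^2}.
\label{xi}
\end{equation}
Thus $|\xi|$ is the degree of linear polarization, and $\frac12\arg\xi$ gives
its direction.

In the rest frame of the pair the lepton tensor is proportional to
$\delta_{ij}-n_in_j$, where $n$ is the lepton direction. Its components
transverse to $k$ are $(n_z,n_y)=2\sqrt{z(1-z)}\,(\cos\psi,\sin\psi)$.
Contracting with $\cM_i\cM_j^*$ gives the standard distribution \cite{kw}
\begin{equation}
\frac{d\sigma}{d\psi}\propto 1-A\,\re\!\left(\xi e^{-2i\psi}\right),\qquad
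A=\frac{2z(1-z)}{z^2+(1-z)^2}.
\label{dist}
\end{equation}
When unobserved configurations are summed, $\xi$ is replaced by its cross
section weighted mean. Corrections linear in $m$ change sign under
$\psi\to\psi+\pi$, so they cancel when $\psi$ is taken modulo $\pi$.

\subsection{The amplitude}

We rederive the known amplitude \cite{bkl,chh,dks} in variables suited to
bounding $\xi$. For each final fermion let $p^\pm=p^0\pm p^z$ and
$\zeta=e^{\eta+i\phi}$, with $\eta$ and $\phi$ measured from the pair. Put
$K=p_1+p_2$, $\hat s=K^+K^-$, $q=p_3+p_4$ and $s_i=2p_i\cdot k$. We first let
the quark move along $+\hat z$. Conservation of transverse momentum can be
written in the two forms
\begin{equation}
k_T+p_3^+/\zeta_3+p_4^+/\zeta_4=0=k_T+p_3^-\bar\zeta_3+p_4^-\bar\zeta_4 ,
\label{cons}
\end{equation}
and $s_i=k_Tp_i^-|\zeta_i-1|^2$ for $i=3,4$.

Let $j^\alpha=\bar v_2\gamma^\alpha u_1$ and $w^\alpha=\bar u_3\gamma^\alpha v_4$,
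with left-handed projectors understood, and let $\cB=j\cdot w$. Emission of a
photon with polarization $\epsilon$ from the four fermions gives the numerators
\begin{align}
\Sigma_1&=\bar v_2\slashed w\,(2p_1\!\cdot\!\epsilon-\slashed k\slashed\epsilon)u_1,&
\Sigma_2&=\bar v_2(2p_2\!\cdot\!\epsilon-\slashed\epsilon\slashed k)\slashed w\,u_1,\nonumber\\
\Sigma_3&=\bar u_3(2p_3\!\cdot\!\epsilon+\slashed\epsilon\slashed k)\slashed j\,v_4,&
\Sigma_4&=\bar u_3\slashed j\,(2p_4\!\cdot\!\epsilon+\slashed k\slashed\epsilon)v_4 .
\end{align}
The $WW\gamma$ vertex gives
$\Sigma_W=2(q\cdot\epsilon)\cB+2(w\cdot\epsilon)(j\cdot k)-2(w\cdot k)(j\cdot\epsilon)$.
The identity
$\gamma^\alpha\slashed k\slashed\epsilon+\slashed\epsilon\slashed k\gamma^\alpha
=2(k^\alpha\slashed\epsilon-\epsilon^\alpha\slashed k)$
shows that $\Sigma_W=\Sigma_1+\Sigma_2=\Sigma_3+\Sigma_4$. Up to overall
couplings, the sum of the diagrams is
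\begin{equation}
\cM=D_q\Big(\frac{Q_2\Sigma_2}{s_2}-\frac{Q_1\Sigma_1}{s_1}\Big)
+D_s\Big(\frac{Q_3\Sigma_3}{s_3}-\frac{Q_4\Sigma_4}{s_4}\Big)
+(Q_1-Q_2)D_qD_s\Sigma_W .
\end{equation}
The $Q_i$ are the charges of the fermion fields, with $Q_1-Q_2=Q_3-Q_4$. The
propagators are $D_q=1/(q^2-M_W^2+iM_W\Gamma_W)$ and the same function $D_s$ of
$\hat s$. Using $D_qD_s=(D_q-D_s)/(\hat s-q^2)$ and
$\hat s-q^2=s_1+s_2=s_3+s_4$, we obtain a production term and a decay term,
\begin{gather}
\cM=D_qQ_P\Big(\frac{\Sigma_2}{s_2}-\frac{\Sigma_1}{s_1}\Big)
+D_sQ_D\Big(\frac{\Sigma_3}{s_3}-\frac{\Sigma_4}{s_4}\Big),
\label{split}\\
Q_P=\frac{Q_1s_2+Q_2s_1}{s_1+s_2},\qquad
Q_D=\frac{Q_3s_4+Q_4s_3}{s_3+s_4}.\nonumber
\end{gather}
The vanishing of $Q_P$ is the radiation zero of Ref.~\cite{msa}.

To evaluate the brackets, we use the two-component spinors $\chi_1\propto(0,1)$,
$\chi_2\propto(1,0)$ and $\chi_i\propto(-1/\zeta_i,1)$ for $i=3,4$. The Fierz
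identity gives $\cB=2\langle23\rangle^*\langle14\rangle$, where
$\langle ij\rangle=\det(\chi_i,\chi_j)$. For $\epsilon_\pm=\hat z\pm i\hat y$,
the matrix $\slashed k\slashed\epsilon_-$ vanishes on left-handed spinors, while
\begin{equation}
\slashed k\slashed\epsilon_+=2k_T\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad
E_i\equiv\frac{2p_i\cdot\epsilon_+}{s_i}
=-\frac1{k_T}\,\frac{\bar\zeta_i+1}{\bar\zeta_i-1}.
\end{equation}
For the beams, $E_2=-E_1=1/k_T$. The spin term therefore acts only on $\chi_1$
and $\chi_4$ for $\epsilon_+$, and only on $\chi_2^\dagger$ and $\chi_3^\dagger$
for $\epsilon_-$. Introduce
\begin{equation}
r_3=\frac{p_3^+}{K^+},\quad r_4=\frac{p_4^-}{K^-},\quad
T=1-\frac{\zeta_4}{\zeta_3},\quad U=\Big(1-\frac1{\zeta_3}\Big)(\zeta_4-1).
\label{defs}
\end{equation}
Divided by $\cB$, the two brackets of Eq.~(\ref{split}) are
\begin{align}
&\text{production},\ \epsilon_+:&
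\frac2{k_T}+\frac{2(\zeta_4-1)}{K^+}&=\frac{2r_3T}{k_T},\nonumber\\
&\text{production},\ \epsilon_-:&
\frac2{k_T}-\frac{2(1-1/\bar\zeta_3)}{K^-}&=\frac{2r_4\bar T}{k_T},\nonumber\\
&\text{decay},\ \epsilon_+:&
E_3-E_4+\frac2{p_4^-(\bar\zeta_4-1)}&=\frac2{k_Tr_4\bar U},\nonumber\\
&\text{decay},\ \epsilon_-:&
\bar E_3-\bar E_4-\frac{2\zeta_3}{p_3^+(\zeta_3-1)}&=\frac2{k_Tr_3U}.
\end{align}
Each equality uses Eq.~(\ref{cons}) and $K^\pm=k_T+p_3^\pm+p_4^\pm$. Hence
\begin{align}
\cM_+&=\frac{2\cB}{k_T}\,r_3\Big[D_qQ_PT+\frac{D_sQ_D}{r_3r_4\bar U}\Big],\nonumber\\
\cM_-&=\frac{2\cB}{k_T}\,r_4\Big[D_qQ_P\bar T+\frac{D_sQ_D}{r_3r_4U}\Big].
\label{amp}
\end{align}

Reversing the quark direction is a rotation by $\pi$ about $\hat x$. It leaves
$\xi$ unchanged and sends $\zeta\to1/\zeta$, which interchanges 3 and 4 in
Eq.~(\ref{defs}). There are thus two {\it orientations} $\sigma=\pm$, according
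as the up-type parton ($u$ or $\bar u$) moves along $\pm\hat z$. In
Eq.~(\ref{defs}) one takes $(3,4)=(\nu,\ell)$ for $\sigma=+$ and $(\ell,\nu)$
for $\sigma=-$. For either charge of the $W$,
\begin{equation}
|Q_P|=\frac{|2K^\mp-K^\pm|}{3(K^++K^-)},\qquad
|Q_D|=\frac{s_\nu}{s_\nu+s_\ell}.
\label{charges}
\end{equation}

From now on $p_T$, $\eta$ and $\phi$ refer to the third lepton, and
\begin{equation}
\lambda=\frac{k_T}{p_T},\qquad \mu=\frac{\eslt}{p_T},\qquad
\cP(x)=\frac{2x}{1+x^2}=\cP(1/x).
\end{equation}

\subsection{Coplanar events}

Our first bound needs no assumption about the resonances or the beams.

{\it Result 1. If $\phi=0$ or $\pi$, then $\xi$ is real, and for any parton
distributions and any $W$ virtuality}
\begin{equation}
\xi\ge\cP(R),\qquad R=\frac{1+\lambda e^{|\eta|}}{\min(1,\mu^2)} .
\label{res1}
\end{equation}

To see this, note that $\zeta_\ell$ and $\zeta_\nu$ are real for such events.
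So are $T$ and $U$, and the two brackets in Eq.~(\ref{amp}) coincide. Therefore
$\xi=\cP(r_3/r_4)$, whatever the values of $D_q$ and $D_s$. For $\sigma=+$ and
$d=e^{\eta_\nu-\eta}$,
\begin{equation}
\frac{r_3}{r_4}=\mu\,\frac{(1+\lambda e^{\eta})\,d+\mu}{\mu d+1+\lambda e^{-\eta}} .
\end{equation}
This is monotonic in $d$. Since
$\mu^2=1+\lambda^2+2\lambda\cos\phi\le(1+\lambda e^\eta)(1+\lambda e^{-\eta})$,
it lies between $\mu^2/(1+\lambda e^{-\eta})$ and $1+\lambda e^\eta$, and hence
between $1/R$ and $R$. The other orientation follows by reflection in $\eta$.
The bound holds for each unobserved configuration, so it holds for their mean.

\subsection{Soft leptons}

Equation~(\ref{res1}) is weak when $\eslt$ is small or $|\eta|$ is large,
because it allows configurations that have little weight. To improve on it we
take $\Gamma_W\to0$. An event then comes either from production, with
$q^2=M_W^2$, or from decay, with $\hat s=M_W^2$. The decay events include those
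with $\ell\nu$ masses of 30--60~GeV noted in Ref.~\cite{bdpqt}. Each condition
is a quadratic equation for $p_\nu^+$. With the two orientations, there are up
to eight {\it branches} for given visible momenta. By Eq.~(\ref{amp}), their
polarizations are
\begin{equation}
\xi_P=\cP(r_3/r_4)\,T/\bar T,\qquad \xi_D=\cP(r_3/r_4)\,U/\bar U .
\label{branch}
\end{equation}

At fixed visible momenta the rate is proportional to
$\cL\,(|\cM_+|^2+|\cM_-|^2)\,d\eta_\nu/\hat s^2$, where
$\cL=x_1f_1(x_1)\,x_2f_2(x_2)$. We also have
\begin{equation}
|\cB|^2=4\hat s^2r_3r_4,\qquad |T|^2=\frac{q^2}{\hat s\,r_3r_4},\qquad
|U|^2=\frac{s_\ell s_\nu}{k_T^2\,\hat s\,r_3r_4}.
\end{equation}
Integrating over the resonances gives the weights, up to a common factor,
\begin{equation}
W_P=\frac{\cL\,Q_P^2\,(r_3^2+r_4^2)}{\hat s\,k_T^2\,|\partial q^2/\partial\eta_\nu|},
\qquad
W_D=\frac{\cL\,Q_D^2\,(r_3^2+r_4^2)}{s_\ell s_\nu\,|\partial\hat s/\partial\eta_\nu|}.
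\label{weights}
\end{equation}
The observed $\xi$ is the mean of Eq.~(\ref{branch}) with these weights.

If the cuts are invariant under boosts along the beam, we may integrate over the
rapidity of the event. Then $\cL$ becomes a function of $\hat s$ alone. It is
the same for both orientations in $pp$ collisions, and also in $p\bar p$
collisions once the two $W$ charges are added. The only other property we assume
is that $\cL(\hat s)$ does not increase for $\hat s\ge M_W^2$.

{\it Result 2. Let $k_T,p_T\ll M_W$ at fixed $\lambda$ and $\eta$, and let
$|\phi-\pi|\le\alpha\le\pi/4$. For boost invariant cuts and every $\eta$,}
\begin{equation}
\re\xi\ge\cP(R)\cos2\alpha,\qquad R=1+\max(1,\lambda).
\label{res2}
\end{equation}
{\it If the branches have unequal luminosities, as with rapidity cuts, the same
bound holds with $R=1+\lambda e^{|\eta|}$.}

For soft leptons, either resonance condition forces the neutrino to be energetic
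and close to a beam. If it moves along $-\sigma\hat z$, both $r_3$ and $r_4$
tend to zero and the branch drops out. If it moves along $\sigma\hat z$, one of
them tends to unity and the other to
\begin{equation}
x_\sigma=\frac1{1+\lambda e^{\sigma\eta}} .
\end{equation}
Both derivatives in Eq.~(\ref{weights}) tend to $M_W^2$. For production,
$T\to1$, $Q_P^2\to1/9$ and $\hat s\to M_W^2/x_\sigma$. For decay, $Q_D^2\to1$
and $s_\nu\to M_W^2(1-x_\sigma)$, while $U\to\zeta_\ell-1$ for $\sigma=+$ and
$U\to1/\zeta_\ell-1$ for $\sigma=-$. Four branches remain, with degrees of
polarization $\cP(x_\sigma)$ and weights
\begin{equation}
W_D\propto\cL(M_W^2)\,\frac{1+x_\sigma^2}{(1-x_\sigma)\,s_\ell},\qquad
W_P\propto\cL(M_W^2/x_\sigma)\,\frac{x_\sigma(1+x_\sigma^2)}{9k_T^2}.
\label{soft}
\end{equation}

For $|\phi-\pi|\le\alpha$, both limits of $U$ lie within an angle $\alpha$ of
the real axis. Every branch thus has $|\arg\xi|\le2\alpha$, and $\re\xi$ is at
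least $\cos2\alpha$ times the mean of $\cP(x_\sigma)$. The last statement of
Result~2 follows from $x_\sigma\ge1/(1+\lambda e^{|\eta|})$. To obtain
Eq.~(\ref{res2}), we bound the mean separately for decay and production.

For decay, use $x_\sigma/(1-x_\sigma)=e^{-\sigma\eta}/\lambda$ and
$1+x^2=2x+(1-x)^2$. Summing over $\sigma$ gives
\begin{equation}
\langle\cP\rangle_D=\frac{\cosh\eta}{\cosh\eta+g},\qquad
g=\frac{\lambda^2(\lambda+\cosh\eta)}{2(1+\lambda^2+2\lambda\cosh\eta)} .
\end{equation}
The ratio $g/\cosh\eta$ decreases with $|\eta|$. The mean is therefore smallest
at $\eta=0$, where it equals $\cP(1+\lambda)\ge\cP(R)$. The two values of
$U/\bar U$ differ by a factor $e^{2i\phi}$, so the same sum with phases kept
gives the polarization of the decay term at any azimuth,
\begin{equation}
|\langle\xi\rangle_D|=\frac{\sqrt{\sinh^2\eta+\cos^2\phi}}{\cosh\eta+g}.
\label{xiD}
\end{equation}

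For production, put $\Lambda=R-1\ge1$ and $x_0=1/R$. Then
\begin{equation}
x(1+x^2)\,[\cP(x)-\cP(R)]=\cP(R)\,h(x),\qquad h(x)=x(x-x_0)(R-x).
\end{equation}
We must show that $\sum_\sigma\cL(M_W^2/x_\sigma)\,h(x_\sigma)\ge0$. Call the
two fractions $x_<\le x_>$. Since $x_>\ge x_0$, there is nothing to prove unless
$x_<=1/(1+\Lambda u)$ with $u>1$. In that case the relation
$(1/x_<-1)(1/x_>-1)=\lambda^2\le\Lambda^2$ gives $x_>\ge1/(1+\Lambda/u)$. The
function $h$ increases on $[x_0,1]$ because $R\ge2$. Hence
\begin{equation}
h(x_>)+h(x_<)\ge x_0\Lambda^2(u-1)
\left[\frac{u(u+1+\Lambda)}{(u+\Lambda)^3}
-\frac{1+u+\Lambda u}{(1+\Lambda u)^3}\right].
\end{equation}
The bracket is non-negative. Its first numerator exceeds the second by $u^2-1$,
and $(1+\Lambda u)-(u+\Lambda)=(\Lambda-1)(u-1)\ge0$. Finally, the positive term
$h(x_>)$ belongs to the smaller $\hat s$, and so has at least as large a
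luminosity. This proves Result~2.

\section{Decay matrix element effects}

Decay matrix elements can distort the dilepton mass spectrum considerably
\cite{bdpqt}. The orientation of a collimated pair is insensitive to them. Let
$\Delta$ be the larger of $m_{\tz_2}-m_{\tz_1}$ and $m_{\tw_1}-m_{\tz_1}$, and
let $p_0$ be the lowest lepton transverse momentum accepted.

{\it Result 3. For narrow charginos and neutralinos and a fixed blind selection,
the signal becomes uniform in $\psi$ as $\Delta/p_0\to0$. This holds for any
decay matrix element, with all spin correlations included. At lowest order the
signal also concentrates at $\phi=\pi$.}

The argument uses the known limit that the spin of a particle places on the
azimuthal harmonics of its decay \cite{buckley}. Rotate all decay products of
the $\tz_2$ by an angle $\beta$ about its direction of flight, holding the rest
of the event fixed. The phase space measure is unchanged. The amplitudes for the
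two $\tz_2$ helicities acquire phases $e^{\pm i\beta/2}$, so the rate has the
form $c_0+c_1\cos\beta+c_2\sin\beta$.

In the rest frame of its parent, each lepton has energy below $\Delta$. The same
bound applies to its momentum transverse to the flight direction in the
laboratory. An accepted lepton therefore lies within an angle $O(\Delta/p_0)$ of
its parent. The $\eta$--$\phi$ coordinates are conformal, so in the limit the
rotation shifts $\psi$ by $\beta$ and changes no blind variable. Averaging over
$\beta$ removes every harmonic $e^{in\psi}$ with $|n|\ge2$. The harmonics
$n=\pm1$ disappear when $\psi$ is taken modulo $\pi$, leaving a constant.
Lastly, the $\tw_1$ and $\tz_2$ are produced back to back in azimuth at lowest
order, and their leptons follow them.

Slepton exchange, CP violating phases and neutralino polarization thus do not
affect the conclusion. The same conditions make the pair collimated, since
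$m\le\Delta$. In the limit, the whole signal lies in the configuration covered
by Result~2.

\section{Five case studies}

Realistic lepton momenta are not negligible compared with $M_W$. We have
therefore evaluated Eqs.~(\ref{branch}) and (\ref{weights}) without the soft
approximation for the five configurations of Table~\ref{tab}, taking
$M_W=80.4$~GeV. All but case 4 reach the $p_T$ and $\eslt$ thresholds of the
cuts SC1 when $z=1/2$.

We give two lower bounds. The first, $\xi_{\rm any}$, is the smallest
polarization of any branch, and holds for all parton distributions and rapidity
cuts. The second, $\xi_{\rm inv}$, holds for boost invariant cuts and every
non-increasing $\cL(\hat s)$.

\begin{table}[h]
\caption{Lower bounds on the photon polarization, and on the luminosity gain $G$
of Section V for $z=1/2$ and a pure $W\gamma^*$ background. Momenta are in GeV,
and bounds are rounded down.}
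\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
case & $k_T$ & $p_T$ & $\eta$ & $\phi$ & $\eslt$ &
$\xi_{\rm any}$ & $\xi_{\rm inv}$ & $G_{\rm any}$ & $G_{\rm inv}$\\
\hline
(1) & 14 & 28 & $\ln2$ & 0       & 42 & 0.80 & 0.90 & 1.66 & 2.29\\
(2) & 14 & 14 & $\ln2$ & 0       & 28 & 0.60 & 0.82 & 1.25 & 1.74\\
(3) & 14 & 42 & 0      & $\pi$   & 28 & 0.76 & 0.77 & 1.53 & 1.56\\
(4) & 12 & 18 & $\ln2$ & $\pi$   & 6  & 0.10 & 0.90 & 1.00 & 2.29\\
(5) & 20 & 15 & $\ln2$ & $\pi/2$ & 25 & ---  & 0.38 & 1.00 & 1.08\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{itemize}
\item {\bf Case 1:} The decay condition has no solution. The production
solutions are $p_\nu^+=267$ and 26.4~GeV. Summed over orientation, they have
$\xi=0.867$ and $0.968$, with values of $W/\cL$ in the ratio $1.95:1$. The
second has the smaller $\hat s$, so the least favorable choice is to give them
equal luminosity.

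\item {\bf Case 2:} The decay solutions $p_\nu^+=221$ and 7.08~GeV give
$\xi=0.82$, compared with 0.83 from Eq.~(\ref{xiD}). Production adds less than
1\% to the rate. In cases 1 and 2, $\xi_{\rm any}$ also follows from Result~1,
and so holds at finite $W$ width.

\item {\bf Case 3:} Only production contributes. For $p_\nu^+=89.1$~GeV, the two
orientations have $(r_3,r_4)=(0.614,0.648)$ and $(0.289,0.136)$, with
$|Q_P|=0.025$ and $0.358$. The other solution is the mirror image. The fully
polarized branch is close to the radiation zero, so the two bounds nearly agree.

\item {\bf Case 4:} This is a soft back-to-back event of the kind described by
Result~2. The decay solutions $p_\nu^+=258$ and 0.319~GeV give $\xi=0.92$,
compared with 0.90 from Eq.~(\ref{xiD}). Production adds at most 11\% to the
rate. The low value of $\xi_{\rm any}$ comes from branches that drop out in the
soft limit.

\item {\bf Case 5:} Here the branches have different axes and partly cancel. The
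decay solutions $p_\nu^+=155$ and 7.33~GeV give $|\xi|=0.42$, compared with 0.46
from Eq.~(\ref{xiD}). Production adds at most 2.3\% to the rate. The tabulated
bound refers to the axis of the decay term, $\psi\simeq43^\circ$, from which
$\psi$ should be measured in this case. Little is gained from such events.
\end{itemize}

\section{Gain in reach via the trilepton channel}

As in Ref.~\cite{bdpqt}, we measure significance by $Z=S/\sqrt B$. A blind
search that divides its events into cells attains at best
$Z^2=\sum_cS_c^2/B_c$. By the Schwarz inequality, subdividing the cells cannot
lower this sum. We may therefore suppose that they are already divided in $z$,
$\lambda$ and $\phi$, and ask what $\psi$ adds in one fixed cell.

Let a fraction $f$ of the background in the cell come from the $W\gamma^*$ pole,
and suppose that the remainder is uniform in $\psi$. By Eq.~(\ref{dist}), the
background has the shape $1-b\cos2\psi-b'\sin2\psi$, with
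$b=f\langle A\re\xi\rangle$. Section II supplies a lower bound $b\ge b_0$.
Following the usual optimal observable construction \cite{as}, give each event
the weight
\begin{equation}
\omega(\psi)=\frac1{1-b_0\cos2\psi},\qquad\text{and put}\qquad
G=\frac1{\sqrt{1-b_0^2}} .
\end{equation}
Averages over uniform $\psi$ are $\langle\omega\rangle=G$,
$\langle\omega^2\rangle=G^3$, $\langle\omega^2\cos2\psi\rangle=b_0G^3$ and
$\langle\omega^2\sin2\psi\rangle=0$. By Result~3 the weighted signal is $SG$.
The variance of the weighted background is $BG^3(1-bb_0)\le BG$. Hence
\begin{equation}
Z^2\ge G\,\frac{S^2}{B}.
\label{gain}
\end{equation}
Since $Z^2$ is proportional to the integrated luminosity, the luminosity needed
in this cell falls by at least a factor $G$. Choosing the weight requires only
the bound $b_0$. If $b=b_0$ and $b'=0$, the Schwarz inequality shows that no
other weight does better.

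We can now combine the results. For $\Delta\ll p_0$, the signal lies in an
arbitrarily narrow cell about $\phi=\pi$, so the factor $\cos2\alpha$ in
Result~2 may be taken to unity. For soft leptons and boost invariant cuts, a
cell with $k_T\le\Lambda p_T$ and $\Lambda\ge1$ then has
\begin{equation}
G\ge\left[1-\left(\frac{2fA\,(1+\Lambda)}{1+(1+\Lambda)^2}\right)^{2}\right]^{-1/2},
\label{main}
\end{equation}
where $A$ is its smallest value in the cell. The bound does not depend on the
rapidity separation, the collider energy, the parton distributions or the
neutralino couplings.

For $f=1$ and $z=1/2$, Eq.~(\ref{main}) gives $G\ge5/3$ when $k_T\le p_T$, and
$G\ge5/4$ when $k_T\le2p_T$. For a cell covering all of $1/3\le z\le2/3$, where
$A\ge4/5$, the corresponding bounds are 1.30 and 1.13. With rapidity cuts one
uses instead the second form of Result~2. For example, it gives $G\ge13/5$ at
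$\lambda=1/2$ and $\eta=0$, again for $f=1$ and $z=1/2$. Other backgrounds
dilute the gain: $f=0.7$ turns $5/3$ into 1.20.

A simple cut captures part of the effect. Divide the cell into events with
$|\Delta\eta|>|\Delta\phi|$ and the rest. Each part contains half the signal,
and they contain fractions $\frac12\mp b/\pi$ of the background. Combining them
multiplies $Z^2$ by $1/(1-4b^2/\pi^2)$, which is 1.35 for $b=4/5$. Near $\psi=0$
the ratio $S/B$ rises by a factor $1/(1-b)$, which is 5 for the same $b$. This
helps when the background normalization is uncertain.

The method also tolerates a signal that is not exactly uniform. If the signal has
the shape $1-a\cos2\psi$, its weighted yield is $S[G-a(G-1)/b_0]$. Weighting
still improves the significance whenever $a<b_0\sqrt G/(1+\sqrt G)$, and in
particular whenever $a\le b_0/2$.

\section{Summary and concluding remarks}

The low mass $W\gamma^*$ background was vetoed in the Tevatron studies of the
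trilepton signal, and is counted in mass bins at the LHC. We have shown that it
remains strongly polarized after the sum over the neutrino solutions, the quark
direction and the two radiation mechanisms, in the configuration where a
compressed signal lies. The signal itself has no preferred orientation. The
angle $\psi$, which requires only two lepton directions, therefore adds
sensitivity to any blind selection, including those of
Refs.~\cite{bdpqt,atlas,cms} in their regions with collimated pairs and no jets.
Equation~(\ref{main}) gives the guaranteed gain in the soft limit, and
Table~\ref{tab} gives it for finite momenta.

These results fall short of a new exclusion contour in three respects. First,
they are leading terms for small opening angle and small $\Delta/p_0$. We have
not bounded the corrections, which will matter for gaps comparable with the
lepton thresholds. Second, we have omitted QCD radiation, so the bounds do not
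apply to regions that require a hard jet, such as those of Ref.~\cite{cms}. The
factor $\cP(x)$ in the soft decay term is the polarization of the universal
$\ell\to\ell\gamma$ splitting. This suggests that an effect persists in those
regions, but we have not shown it. Third, the gain of a complete search depends
on the fraction $f$ and on how the signal populates the cells. Determining these
requires a simulation of the detector and of non-prompt leptons.

\begin{thebibliography}{99}
\bibitem{bdpqt} H. Baer, M. Drees, F. Paige, P. Quintana and X. Tata,
hep-ph/9906233.
\bibitem{bk} V. Barger and C. Kao, hep-ph/9811489.
\bibitem{mp} K. Matchev and D. Pierce, hep-ph/9907505.
\bibitem{atlas} ATLAS Collaboration, arXiv:2106.01676.
\bibitem{cms} CMS Collaboration, JHEP {\bf 04} (2022) 091, arXiv:2111.06296.
\bibitem{cmsnew} CMS analysis EXO-23-017, as reported by A. Kaur,
arXiv:2603.04150.
\bibitem{kw} N. Kroll and W. Wada, Phys. Rev. {\bf 98}, 1355 (1955).
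\bibitem{msa} K. Mikaelian, M. Samuel and D. Sahdev, Phys. Rev. Lett. {\bf 43},
746 (1979).
\bibitem{bkl} F. Berends and R. Kleiss, Z. Phys. C {\bf 27}, 365 (1985).
\bibitem{chh} J. Cort\'es, K. Hagiwara and F. Herzog, Nucl. Phys. {\bf B278},
26 (1986).
\bibitem{dks} L. Dixon, Z. Kunszt and A. Signer, Nucl. Phys. {\bf B531}, 3
(1998).
\bibitem{collins} J. Collins, Nucl. Phys. {\bf B304}, 794 (1988).
\bibitem{karlberg} A. Karlberg, G. Salam, L. Scyboz and R. Verheyen,
arXiv:2103.16526.
\bibitem{hamilton} K. Hamilton, A. Karlberg, G. Salam, L. Scyboz and
R. Verheyen, arXiv:2111.01161.
\bibitem{bbst} H. Baer, V. Barger, D. Sengupta and X. Tata, arXiv:2109.14030.
\bibitem{buckley} M. Buckley, H. Murayama, W. Klemm and V. Rentala,
Phys. Rev. D {\bf 78}, 014028 (2008).
\bibitem{as} D. Atwood and A. Soni, Phys. Rev. D {\bf 45}, 2405 (1992).
\end{thebibliography}

\end{document}
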